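\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbf C}
\newcommand\R{\mathbf R}
\newcommand\KK{\mathbb K}
\newcommand\A{\mathcal A}
\newcommand\F{\mathcal F}
\newcommand\JL{\mathcal J}
\newcommand\KL{\mathcal K}
\newcommand\PL{\mathcal P}
\newcommand\RL{\mathcal R}
\newcommand\T{\mathcal T}
\newcommand\g{\mathfrak g}
\newcommand\kk{\mathfrak k}
\newcommand\q{\mathfrak q}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}

\subjclass[2020]{47B35, 47A13, 46L05, 32M15, 22E46}
\keywords{Toeplitz $C^*$-algebra, homogeneous operator, homogeneous vector bundle, Jordan triple, boundary face, nilpotent orbit}

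\begin{document}
\title[Toeplitz $C^*$-algebras of homogeneous vector bundles]{Toeplitz $C^*$-Algebras of Homogeneous Vector Bundles on Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We classify the irreducible representations of the Toeplitz $C^*$-algebra of every homogeneous Hilbert module with finite-dimensional fibre over an irreducible bounded symmetric domain. The algebra is solvable, and its spectrum has finitely many sheets over each manifold of tripotents. The sheets are given by an explicit finite-dimensional recursion.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
Homogeneous operator tuples in the Cowen-Douglas class of a bounded symmetric domain $D=G/K$ are modelled, by the work of Kor\'anyi and Misra \cite{KM1,KM2}, on Hilbert spaces $H$ of holomorphic sections of homogeneous vector bundles. The coordinate multipliers generate the Toeplitz $C^*$-algebra $\T(H)$. For the Hardy space, Upmeier \cite{U1} proved that this algebra is solvable of length $r=\operatorname{rank}D$, and that its irreducible representations correspond bijectively to the faces of $\overline D$, that is, to the tripotents of the underlying Jordan triple. This was extended to scalar weighted Bergman spaces \cite{U2} and to scalar spaces defined by measures on boundary orbits \cite{MU2}. In the vector-valued case the $K$-types have multiplicities, and in general the norm is not given by a measure. Misra and Upmeier \cite[Section 6]{MU1} showed that $\T(H)$ acts irreducibly on their `big' Hilbert spaces, and posed the problem of finding all its irreducible representations.

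In this paper the problem is solved for all homogeneous Hilbert modules with finite-dimensional fibre $V$, over all irreducible domains. Boundedness of the coordinate multipliers is part of the definition of a Hilbert module, and no other restriction is placed on the parameters. We obtain
\begin{itemize}
\item[(i)] for each tripotent $c$, a homogeneous \emph{boundary module} $H_c$ over the face of $c$, with explicit formulas for its bundle and its reproducing kernel (Theorem \ref{boundary});
\item[(ii)] the classification: the irreducible representations of $\T(H)$ are exactly the irreducible summands of the modules $H_c$, and for fixed $c$ they correspond to the simple modules of an explicit $*$-subalgebra of $\End V$ (Theorem \ref{main});
\item[(iii)] a composition series $0=I_0\subset\dots\subset I_{r+1}=\T(H)$ with
$$I_{j+1}/I_j\cong C(S_j)\otimes\KK\otimes\C^{m_j}\quad(j<r),\qquad I_{r+1}/I_r\cong C(S_r),$$
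where $S_j$ is the manifold of tripotents of rank $j$, $\KK$ is the algebra of compact operators and $1\le m_j\le\dim V$ (Theorem \ref{series}).
\end{itemize}
Two features have no scalar counterpart. A face may carry several representations, and already in rank $2$ their number is unbounded. Moreover, the boundary bundles of an irreducible bundle need not split into irreducible ones, so that the general bundles of \cite{KM2} cannot be avoided.

The boundary representations are constructed as limits along transvections, in the spirit of limit operators \cite{Ha}. They are identified by a Fourier-Jacobi expansion, which uses the Laplace transform as in \cite{RV} and the Stone-von Neumann theorem. Related decompositions occur for vector-valued Jacobi forms \cite{IK,FR}. The main point is that there are no further representations. We attach to each irreducible representation that kills the compact operators a nilpotent vector field, using symbols modelled on the wave front set of a group representation \cite{Ho}. The Casimir operator forces the represented tuple to be a zero of this field, and homogeneity then confines the tuple to a single face.

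\section{Review of homogeneous Hilbert modules}
We use the Jordan theoretic description of symmetric domains \cite{FK,L}. Let $Z$ be an irreducible hermitian Jordan triple of rank $r$ and characteristic multiplicity $a$, with product $\{uv^*w\}=(u\Box v^*)w$ and open unit ball $D$. Put $Q_zv=\{zv^*z\}$. The invariant inner product $(z|w)$ is linear in $z$, gives minimal tripotents the norm $1$, and satisfies $(\{uv^*w\}|y)=(u|\{vw^*y\})$. We write $B_{z,w}$, $z^w$ and $\Delta_{z,w}$ for the Bergman operator, the quasi-inverse and the quasi-determinant. The map $\Delta_{z,w}z^w$ is polynomial in $z$ and $\overline w$. The function $\Delta$ has no zeros on $\overline D\times D$, and $\Delta_{z,w}^{-1}=\Delta_{z^w,-w}$.

Let $K$ be the identity component of $\operatorname{Aut}Z$, and $G$ the universal cover of the identity component of $\operatorname{Aut}D$. Each $g\in G$ acts as an element of $K$ followed by a {\bf transvection} $g_x(z)=x+B_{x,x}^{1/2}z^{-x}$, $x\in D$. The Lie algebra $\g=\kk\oplus\{v-Q_zv:v\in Z\}$ consists of polynomial vector fields. Let $\q\subset\g^\C$ be the subalgebra of fields vanishing at $0$. It is spanned by the linear fields $w\Box v^*$ and the quadratic fields $Q_\zeta v$.

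Let $\rho$ be a representation of $\q$ on a finite-dimensional Hilbert space $V$, with $\rho(\kk)$ skew-adjoint. The {\bf cocycle} $[g]_z(\zeta)=g(z+\zeta)-g(z)$ defines an action of $G$ on holomorphic maps $f:D\to V$ by $(U(g)f)(gz)=\rho([g]_z)f(z)$. Its differential is
\begin{equation}\label{inf}
(dU(Y)f)(z)=-\partial_{Y(z)}f(z)+\rho(Y_z)f(z),\qquad Y_z(\zeta):=Y(z+\zeta)-Y(z).
\end{equation}
This is the canonical trivialization of the general homogeneous hermitian holomorphic vector bundle \cite[Section 1]{KM2}.

\begin{definition} A {\bf homogeneous Hilbert module} is a Hilbert space $H$ of holomorphic maps $D\to V$, with reproducing kernel $\KL$, such that $L:=\KL_{0,0}$ is invertible, $U$ acts unitarily on $H$, and each polynomial $f$ defines a bounded multiplication operator $M_f$. The $M_f$ generate the {\bf Toeplitz $C^*$-algebra} $\T=\T(H)$.
\end{definition}
Unitarity of $U$ is equivalent to $\KL_{gz,gw}=\rho([g]_z)\KL_{z,w}\rho([g]_w)^*$. Thus $H$ is determined by the pair $(\rho,L)$. We allow $r=0$, in which case $H=V$ and $\T=\C$. For the rest of this section let $r\ge1$. Put $P_X=i\,dU(X)$ for $X\in\g$, and let $R\in\kk$ be the field $iz$.

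\begin{lemma}\label{basic} The space $\PL$ of all $V$-valued polynomials is dense in $H$ and consists of smooth vectors. It is spanned by the eigenvectors of $P_R$, whose eigenvalues have finite multiplicity and tend to $+\infty$. The centre of the enveloping algebra acts on $\PL$ by bounded operators. If $N=P_R+\mathrm{const}\ge2$, then $P_XN^{-1}$ is bounded for all $X\in\g$.
\end{lemma}
\begin{proof} By \eqref{inf}, $P_R$ is the Euler operator plus a constant self-adjoint matrix. The Taylor coefficient functionals at $0$ give a total family of eigenvectors. All eigenfunctions are polynomials, and the eigenspaces are finite-dimensional, hence consist of smooth vectors. Their span is a graded submodule of $\PL$ whose values at $0$ fill $V$. By induction on the degree it equals $\PL$.

The constants $V$ generate $\PL$ as a $\g^\C$-module. Indeed, the orthogonal complement of the submodule they generate is stable under the derivatives $\partial_v$ and contains no non-zero constant. A symmetric central element preserves $V=\bigcap\ker\partial_v$, so it is annihilated on $\PL$ by a fixed polynomial, and is bounded.

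For $X\in\kk$, the operator $P_X$ commutes with $N$, and its eigenvalues are $O(N)$ by \eqref{inf}. The Casimir operator has the form $\sum P_{X_i}^2-\sum P_{Y_j}^2$, where $Y_j\in\kk$ and the $X_i$ form a basis of the complement of $\kk$. Since it is bounded, $\|P_{X_i}f\|\le\mathrm{const}\,\|Nf\|$.
\end{proof}

Let $\RL$ be the algebra generated by the polynomials and the functions $\Delta_{\cdot,w}^{-1}$, $w\in D$. It is stable under $G$ and under differentiation. The automorphism $\alpha_g(A)=U(g)^{-1}AU(g)$ maps $M_f$ to $M_{f\circ g}$. Hence the components of $g_{-w}(z)$, and therefore those of $z^w$, are multipliers, and so is $\Delta_{z,w}^{-1}=\Delta_{z^w,-w}$. It follows that $M_h\in\T$ for all $h\in\RL$, and that $\alpha_g$ preserves $\T$. The map $g\mapsto M_{h\circ g}$ is smooth in norm, since $h\circ g$ is a quotient of polynomials with smooth coefficients and invertible denominator.

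Give $V$ the inner product $(L^{-1}v|v')$, with adjoint $A^\dagger=LA^*L^{-1}$. Let
$$\A(H)\subset\End V$$
be the unital algebra generated by $\rho(\q)$ and $\rho(\q)^\dagger$. The next result is a variant of arguments in \cite{KM1} and \cite[Section 6]{MU1}.

\begin{proposition}\label{commutant} The commutant $\T'$ consists of the constant matrices in $\A(H)'$. Hence $H$ is a finite orthogonal sum of homogeneous Hilbert modules irreducible under $\T$, and their equivalence classes correspond to the simple $\A(H)$-modules.
\end{proposition}
\begin{proof} Since $\PL$ is dense, the joint kernel of the operators $M_{z_i}^*$ is $\KL_{\cdot,0}V$. This graded subspace generates $\PL$ as a module over the polynomials. An element of $\T'$ preserves it and is determined by its restriction to it, so $\T'$ is finite-dimensional. The group $G$ acts on $\T'$ by conjugation. The action is trivial, because $G$ has no non-trivial homomorphism into a compact group.

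Thus $A\in\T'$ preserves $\PL$ and commutes with all $\partial_v$ and $M_f$. So it is a constant matrix $A_0$, which commutes with $\rho(\q)$ by \eqref{inf}. Evaluating $A^*\KL_{\cdot,0}=\KL_{\cdot,0}A_0^*$ at $0$ gives $(A^*)_0=A_0^\dagger$, whence $A_0\in\A(H)'$. Conversely, let $E=E^\dagger\in\A(H)'$ be a projection. Covariance gives $E\KL_{z,z}=\KL_{z,z}E^*$, so $\KL=E\KL E^*+(1-E)\KL(1-E)^*$. Therefore $E$ acts on $H$ as an orthogonal projection in $\T'$.
\end{proof}

\section{Boundary faces}
A tripotent $c$ has the {\bf Peirce spaces} $Z_k^c=\ker(2c\Box c^*-k)$, $k=0,1,2$. We write $z=z_2+z_1+z_0$ accordingly. If $c$ has rank $j$, then $D_c=D\cap Z_0^c$ is an irreducible symmetric domain of rank $r-j$, and $c+D_c$ is the {\bf face} of $c$. The group $G$ permutes the faces of a given rank, and $K$ is transitive on the manifold $S_j$ of tripotents of rank $j$ \cite{L}.

Let $J_c\subset\T$ be the closed ideal generated by all $M_f$, where $f$ is a polynomial vanishing on $c+Z_0^c$. It contains $M_h$ for every $h\in\RL$ vanishing on the face. Consequently
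\begin{equation}\label{perm}
\alpha_g(J_c)=J_{c'}\quad\text{if}\quad g(c'+D_{c'})=c+D_c.
\end{equation}
Also $J_c\subset J_{c+c'}$ for each tripotent $c'\in Z_0^c$.

We shall use the following fact \cite[2.10.2]{Dx}: a representation $\pi$ of a $C^*$-subalgebra is contained in the restriction of a representation $\tilde\pi$ of the larger algebra, and $\tilde\pi$ can be taken irreducible if $\pi$ is. We call $\tilde\pi$ an {\bf extension} of $\pi$.

\begin{proposition}\label{limit} Let $e$ be a minimal tripotent. Put $\delta(z)=1+(z|e)$ and $\phi(z)=(z^{-e})_0$. Then $M_\delta$ has dense range, the components of $\phi$ are multipliers, and there is a $*$-representation $\sigma$ of $\T$ on $H$ with
$$\sigma(M_f)=M_{f(e+\phi)},\qquad\ker\sigma=J_e.$$
\end{proposition}
\begin{proof} For $0<s<1$ put $h_s=g_{se}$ and $\delta_s=1+s(z|e)=\Delta_{z,-se}$. The operator $B_{se,se}^{1/2}$ acts on $Z_2^e,Z_1^e,Z_0^e$ by $1-s^2$, $(1-s^2)^{1/2}$, $1$. Hence $h_s\to h_1:=e+\phi$ pointwise as $s\to1$, and $\delta_sh_s$ is a polynomial map whose coefficients are continuous for $s\le1$.

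Since $\|M_{f\circ h_s}\|=\|M_f\|$, the limit $f\circ h_1$ is a multiplier. Testing on kernel vectors shows that $M_{f\circ h_s}^*\to M_{f\circ h_1}^*$ strongly. Now $\delta\circ h_s=(1+s)\delta/\delta_s$ tends to $2$. A vector orthogonal to $\delta H$ is killed by all $M_{\delta\circ h_s}^*$, and therefore vanishes. For linear $f$ we have
$$M_{f\circ h_s}M_\delta=M_{(f\circ h_s)\delta_s}+M_{f\circ h_s}M_{\delta-\delta_s}\longrightarrow M_{f\circ h_1}M_\delta$$
in norm. So $M_{f\circ h_s}$ converges strongly as well. It follows that $\alpha_{h_s}(A)$ has a $*$-strong limit $\sigma(A)$ for every $A\in\T$. Clearly $\sigma(J_e)=0$.

For the converse, let $\pi$ be a unital representation of $\T$ on a space $\mathcal E$, with kernel $J_e$. Let $\tilde\pi$ be an extension to $B(H)$. For $w\in Z_0^e$ we have $\delta(e+w)=2$ and $(e+w)^{-e}=e/2+w$. Thus the polynomials $\delta-2$ and $\delta\cdot(h_1-z)$ vanish on $e+Z_0^e$. For linear $f$, the operator $Y=\sigma(M_f)-M_f$ therefore satisfies $YM_\delta=M_\delta Y\in J_e$. For $v\in\mathcal E$ we obtain
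$$2\tilde\pi(Y)v=\pi(YM_\delta)v=0,\qquad2\tilde\pi(Y^*)v=\pi((M_\delta Y)^*)v=0.$$
By induction on the length of words in the generators, $\tilde\pi(\sigma(A))v=\pi(A)v$ for all $A\in\T$. Hence $\ker\sigma\subset J_e$.
\end{proof}

\section{Boundary modules}
In this section $r\ge2$, $e$ is a minimal tripotent and $Z_k=Z_k^e$. We identify the representation $\sigma$. The fields $v-Q_zv$, $v\in Z_0$, generate a subalgebra $\g_e\subset\g$, which we identify with the Lie algebra of $D_e$. Choose an orthonormal basis $b_k$ of $Z_1$ and put
$$\mu=-\rho(e\Box e^*),\qquad n_k=\rho(2e\Box b_k^*),\qquad C=\exp\rho(Q_\zeta e),$$
$$q_{kl}(v)=(\{b_kv^*b_l\}|e),\qquad\Psi(A)=\sum_kn_kAn_k^*\quad(A\in\End V).$$
The map $\Psi$ is nilpotent. We write $A_{st}$ for the block of $A$ belonging to the eigenvalues $s,t$ of the self-adjoint matrix $\mu$.

\begin{theorem}\label{boundary} The eigenvalues of $\mu$ are positive. There is a homogeneous Hilbert module $H_e$ over $D_e$, with the same fibre $V$, whose data $(\rho_e,L_e)$ are
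\begin{align}
\rho_e(w\Box v^*)&=\rho(w\Box v^*)+\frac a4(w|v),\label{rho1}\\
\rho_e(Q_\zeta v)&=\rho(Q_\zeta v)-\sum_{k,l}q_{kl}(v)\,n_kn_l,\label{rho2}\\
L_e&=\exp(-\Psi)\Lambda,\qquad\Lambda_{st}=\frac{(CLC^*)_{st}}{\Gamma(s+t)},\label{Le}
\end{align}
for $v,w\in Z_0$. The tuple $M_\phi$ on $H$ is unitarily equivalent to a multiple of the coordinate tuple on $H_e$.
\end{theorem}
\begin{proof} \emph{Step 1: Cayley transform.} The element $k=\exp(\pi i\,e\Box e^*)\in K$ maps $e$ to $-e$ and fixes $Z_0$. Thus $\phi(kz)=(z^e)_0$, and we may replace $\phi$ by this map. Put $d_\lambda=\lambda^{e\Box e^*}$ for $\lambda>0$, and consider the Cayley transform
$$\gamma(z)=e+d_2(z^e)=xe+u+w,\qquad x\in\C,\ u\in Z_1,\ w\in Z_0.$$
Then $w=(z^e)_0$ and $(x+1)^{-1}=(1-(z|e))/2$.

We recall the following from \cite[\S10]{L}. The image $\gamma(D)$ is given by $w\in D_e$ and $\operatorname{Re}x>\Phi_w(u)$, where $\Phi_w$ is a non-negative real quadratic form. The algebra $\Ad(\gamma)\g$ contains $e\Box e^*$, the algebra $\g_e$, the rotation field $R'=i(\mathrm{id}-e\Box e^*)$, and the Heisenberg algebra $\mathfrak h$ spanned by $ie$ and the fields $b+2e\Box b^*$, $b\in Z_1$. The dilations $d_\lambda(x,u,w)=(\lambda x,\sqrt\lambda u,w)$ normalize $\mathfrak h$ and commute with $\g_e$ and $R'$.

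Transport $H$ to $\gamma(D)$ by the cocycle $\rho([\gamma]_z)$. Formula \eqref{inf} remains valid. Since $[\gamma]_0=d_2\exp(Q_\zeta e)$, the new kernel has the value
\begin{equation}\label{base}
2^{-\mu}CLC^*2^{-\mu}
\end{equation}
at the base point $\gamma(0)=e$. By Proposition \ref{limit}, applied to $-e$, the multiplier $(x+1)^{-1}$ has dense range.

\emph{Step 2: Fourier decomposition.} Write the unitary translations $f(z)\mapsto f(z-ite)$ as $\int e^{it\xi}dE(\xi)$. Every $f\in H$ is bounded on vertical lines, so $f/(x+1)$ tends to $0$ along them. The mean ergodic theorem gives $E(\{0\})(f/(x+1))=0$, and hence $E(\{0\})=0$.

If $f$ has compact spectrum in $(-\infty,0)$, analytic continuation gives $f(z)=(e^{t\xi}f)(z+te)$ for $t>0$. The norm of $e^{t\xi}f$ decays exponentially. The norm of evaluation at $z+te$ grows at most polynomially, because $d_t^{-1}(z+te)$ converges to the interior point $e+w$. Thus $f=0$, and $E$ is carried by $(0,\infty)$.

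Let $J$ be the simply connected group with Lie algebra $\R R'+\g_e+\mathfrak h$. The dilations are simply transitive on $(0,\infty)$. By Mackey's imprimitivity theorem \cite[Chapter 6]{Fo}, there are a unitary representation $W$ of $J$ on a space $\F$ and a unitary map $f\mapsto\hat f$ from $H$ onto $L^2(\R_+,d\xi/\xi;\F)$ under which
$$(U(d_\lambda)\hat f)(\xi)=\hat f(\lambda\xi),\qquad(U(g)\hat f)(\xi)=W(d_\xi gd_\xi^{-1})\hat f(\xi)\quad(g\in J).$$
Here the translations act by $e^{it\xi}$. Multiplication by $w$ commutes with translations and dilations, so it has the form $1\otimes X$ for a tuple $X$ on $\F$.

\emph{Step 3: $\F$ as a function space.} Let $\JL$ be the space of $V$-valued jets of a fixed order at $(u,w)=0$. For $\operatorname{Re}x>0$ let $jf(x)\in\JL$ be the jet of $f(x,\cdot,\cdot)$. On $\JL$ put $\tilde\mu=\mu+\frac12\deg_u$.

The bounded map $\hat f\mapsto jf(x)$ has an $L^2$-kernel which is holomorphic in $x$. By translation covariance this kernel is $e^{-x\xi}\kappa(\xi)$. By dilation covariance, $\kappa(\lambda\xi)=\lambda^{\tilde\mu}\kappa(\xi)$ almost everywhere. Thus there is a bounded map $\varepsilon:\F\to\JL$ with
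\begin{equation}\label{laplace}
jf(x)=\int_0^\infty e^{-x\xi}\,\xi^{\tilde\mu}\,\varepsilon\hat f(\xi)\,\frac{d\xi}\xi.
\end{equation}
As the order varies, these maps embed $\F$ into the formal power series $F(u,w)$, and $X$ becomes multiplication by $w$. Take $\hat f=\psi\otimes F$ with $0\ne\psi\in C_c(\R_+)$ and $\psi\ge0$. Then $f(1,0,w)$ equals $F(0,w)$ up to a fixed invertible matrix. Hence $F(0,w)$ is holomorphic on $D_e$, and its values depend continuously on $F$.

We claim that $\JL_0:=\varepsilon\F$ equals $\JL$. For $\hat f=\psi\otimes F$, the jet of $f/(x+1)\in H$ is the Laplace transform of
$$\xi\longmapsto\int_0^\xi e^{\eta-\xi}\,\psi(\eta)\,\eta^{\tilde\mu}\,\varepsilon F\,\frac{d\eta}\eta.$$
By \eqref{laplace} and uniqueness of the Laplace transform, this continuous function takes its value at $\xi$ in $\xi^{\tilde\mu}\JL_0$. Since $\psi$ is arbitrary, $\eta^{\tilde\mu}\JL_0\subset\xi^{\tilde\mu}\JL_0$ for $\eta<\xi$. So $\JL_0$ is $\tilde\mu$-invariant, and $jf(1)\in\JL_0$ for all $f\in H$. But all jets at $\gamma(0)$ occur, by Lemma \ref{basic}. This proves the claim. Square-integrability of the kernel in \eqref{laplace} now shows that $\mu>0$.

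The field $R'$ gives $u$ and $w$ the weights $\frac12$ and $1$. As in Lemma \ref{basic}, its eigenvectors in $\F$ are smooth, are polynomials, and span a dense subspace. By the claim, this subspace consists of all $V$-valued polynomials in $(u,w)$. Applying \eqref{inf} to $\psi\otimes F$, we see that $dW(Y)F$ is computed by applying \eqref{inf} to $e^{-x}F(u,w)$.

\emph{Step 4: The vacuum space.} Write $u=\sum u_kb_k$ and $\partial_k=\partial/\partial u_k$. Since $2\{eb_k^*u\}=u_ke$, we have
$$A_k:=dW(2e\Box b_k^*)=u_k-D_k+n_k,\qquad D_k:=\partial_{2\{eb_k^*w\}},$$
where $D_k$ differentiates in $u$. Skew-symmetry of $dW(b+2e\Box b^*)$ for $b=b_k$ and $b=ib_k$ gives $A_k=\partial_k^*$. The $A_k$ commute, and $[\partial_k,A_l]=\delta_{kl}$.

Let $H_e\subset\F$ be the closure of the polynomials independent of $u$. By Step 3 it is a reproducing kernel space on $D_e$. The commutation relations give
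\begin{equation}\label{fock}
\F=\bigoplus_\beta A^\beta H_e,\qquad\|A^\beta F\|^2=\beta!\,\|F\|^2\quad(F\in H_e),
\end{equation}
where $\beta$ runs over multi-indices. Multiplication by $w$ commutes with the $A_k$. So it is bounded on $H_e$, and $X$ is a multiple of the coordinate tuple on $H_e$.

\emph{Step 5: The bundle.} Let $\Pi$ be the projection onto $H_e$. For polynomials $F=F(w)$, the relation $\Pi A_k=0$ gives
\begin{equation}\label{proj}
\Pi(u_kF)=-n_kF,\qquad\Pi(u_ku_lF)=n_kn_lF+(2\{eb_k^*w\}|b_l)F.
\end{equation}
Let $v\in Z_0$. Skew-symmetry of $dW(v-Q_zv)$ gives $\partial_v^*=-dW(Q_zv)$. The Peirce components of $Q_zv$ are $Q_uv$, $2\{uv^*w\}$ and $Q_wv$, and $z\Box v^*=u\Box v^*+w\Box v^*$. The Jordan identity, applied to $[u\Box v^*,e\Box e^*]$, yields $u\Box v^*=2e\Box\{vu^*e\}^*$. Hence $\rho(u\Box v^*)=\sum q_{kl}(v)u_kn_l$, and \eqref{inf} gives
$$\partial_v^*F=\partial_{Q_wv}F-2\rho(w\Box v^*)F-\rho(Q_\zeta v)F-\sum q_{kl}(v)(u_ku_l+2u_kn_l)F.$$
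Next,
$$\sum_{k,l}q_{kl}(v)(2\{eb_k^*w\}|b_l)=2\sum_k(\{eb_k^*w\}|\{eb_k^*v\})=\frac a2(w|v).$$
For the last equality, note that the form is invariant under $\kk\cap\g_e$, which acts irreducibly on $Z_0$. So it suffices to take for $v=w$ a minimal tripotent $e'$. Then $b\mapsto2\{eb^*e'\}$ is isometric on the $a$-dimensional space $Z_1\cap Z_1^{e'}$ and vanishes on its orthogonal complement in $Z_1$. With \eqref{proj} we obtain
\begin{equation}\label{adjoint}
\Pi\partial_v^*F=\partial_{Q_wv}F-2\rho_e(w\Box v^*)F-\rho_e(Q_\zeta v)F.
\end{equation}

The formulas \eqref{rho1} and \eqref{rho2} define a representation. Indeed, the term added in \eqref{rho1} is a character, the term added in \eqref{rho2} is equivariant under $\kk\cap\g_e$, and by the Peirce rules the $n_k$ commute with each other and with $\rho(Q_\zeta v)$.

The operators \eqref{inf} formed with $\rho_e$ are skew-symmetric on the polynomials in $H_e$. For $v-Q_wv$ this is \eqref{adjoint}, and on $\kk\cap\g_e$ they differ from $dW$ by imaginary scalars. Expanding the kernel of $H_e$ in an orthonormal basis of polynomial eigenvectors of $R'$, we see that it is infinitesimally covariant. Integration along one-parameter groups shows that it is covariant. Its value $L_e$ at the origin is invertible, since $H_e$ contains the constants. Thus $H_e$ is a homogeneous Hilbert module.

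\emph{Step 6: The kernel.} Take jets of order $0$. For $F\in H_e$ we have $(A^\beta F)(0,0)=n^\beta F(0)$. By \eqref{fock}, $\varepsilon\varepsilon^*=\sum n^\beta L_e(n^\beta)^*/\beta!=\exp(\Psi)L_e$. By \eqref{laplace}, the kernel of $H$ at the base point has the blocks
$$\int_0^\infty e^{-2\xi}\xi^{s+t}\,\frac{d\xi}\xi\;(\varepsilon\varepsilon^*)_{st}=2^{-s-t}\,\Gamma(s+t)\,(\varepsilon\varepsilon^*)_{st}.$$
Comparison with \eqref{base} proves \eqref{Le}.
\end{proof}

For $r=1$ we let $H_e=V$, a module over a point. For any tripotent $c$, choose a decomposition $c=e_1+\dots+e_j$ into orthogonal minimal tripotents, and define the {\bf boundary module}
$$H_c=(\cdots(H_{e_1})_{e_2}\cdots)_{e_j},\qquad H_0=H.$$
Repeated application of Proposition \ref{limit} and Theorem \ref{boundary} gives

\begin{corollary}\label{sigma} There is a surjective $*$-homomorphism $\sigma_c:\T(H)\to\T(H_c)$ with kernel $J_c$, which maps $M_f$ to multiplication by $f(c+w)$.
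\end{corollary}

\section{Symbols at infinity}
Let $r\ge1$. For a tripotent $c$, consider the elements
$$\eta_c(z)=c-Q_zc,\qquad\xi_c(z)=iQ_{z-c}c$$
of $\g$. They satisfy $\Ad(\exp t\eta_c)\xi_c=e^{2t}\xi_c$. Vector fields act on scalar functions by $Yh=\partial_{Y(z)}h$.

\begin{lemma}\label{zero} Let $\pi$ be a representation of $\T$ with $\pi(M_{\xi_ch})=0$ for all $h\in\RL$. Then $\pi(J_c)=0$.
\end{lemma}
\begin{proof} Put $y=z-c$. Then $\eta_c=-(2y_2+y_1)+i\xi_c$. The ideal of $c+Z_0^c$ is generated by the functions $f(z)=(y|v)$ with $v\in Z_k^c$, $k=1,2$. For such $f$ and $\theta_t=\exp t\eta_c$ we have
$$\frac d{dt}\,f\circ\theta_t=(\eta_cf)\circ\theta_t=-k\,f\circ\theta_t+ie^{-2t}\,\xi_c(f\circ\theta_t).$$
The last term is killed by $\pi$. Hence $\pi(M_{f\circ\theta_t})=e^{-kt}\pi(M_f)$ for all $t\in\R$. The left side has norm at most $\|M_f\|$, so $\pi(M_f)=0$.
\end{proof}

Let $\langle\ ,\ \rangle$ be the Killing form. The next lemma belongs to the theory of nilpotent orbits of convex type \cite{HNO}; we include a proof.

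\begin{lemma}\label{nilpotent} Let $\xi\in\g$ be non-zero and nilpotent, with $\langle\xi,\Ad(g)R\rangle\ge0$ for all $g\in G$. Then $\xi$ is $G$-conjugate to $\pm\xi_c$ for a tripotent $c\ne0$.
\end{lemma}
\begin{proof} The inequalities define a closed invariant convex cone $\mathcal C$. The ideal $\mathcal C\cap-\mathcal C$ does not contain $R$, so it is zero.

For a frame $e_1,\dots,e_r$, the fields $\eta_{e_i}$ span a maximal split abelian subalgebra $\mathfrak a$. In terms of the dual basis, the positive roots are among $2\epsilon_i$, $\epsilon_i\pm\epsilon_j$ ($i<j$) and $\epsilon_i$. After conjugation, $\xi=\sum\xi^\beta$ is a sum of positive root vectors. If $\beta$ is a vertex of the convex hull of the roots that occur, then $\xi^\beta$ is a limit of positive multiples of $\exp\mathfrak a$-conjugates of $\xi$. So $\xi^\beta\in\mathcal C$.

The element $\exp(2\pi i\,e_l\Box e_l^*)\in K$ comes from the centre of the copy of $SL(2)$ belonging to $e_l$. It acts on the root space of $\beta$ by $(-1)^{\beta(\eta_{e_l})}$. Since $-\xi^\beta\notin\mathcal C$, every vertex has the form $2\epsilon_i$. Thus only the roots $2\epsilon_i$ and $\epsilon_i+\epsilon_j$ occur in $\xi$.

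Under the Cayley transform for $e_1+\dots+e_r$, the sum of these root spaces becomes the euclidean Jordan algebra of translations of the Siegel domain. The connected automorphism group of its cone acts through $G$, and $\xi_{e_i}$ corresponds to $2e_i$ \cite[\S10]{L}. By the spectral theorem, $\xi$ is conjugate to $\sum t_i\xi_{e_i}$ with $t_i\in\{0,\pm1\}$. As before, $t_i\xi_{e_i}\in\mathcal C$. The $\xi_{e_i}$ are conjugate under $K$, so all non-zero $t_i$ have the same sign. Finally, $\xi_c$ is additive over orthogonal tripotents.
\end{proof}

\begin{theorem}\label{infinity} Let $\pi$ be an irreducible representation of $\T$ which vanishes on $\T\cap\KK(H)$. Then $\pi(J_e)=0$ for some minimal tripotent $e$.
\end{theorem}
\begin{proof} Say that an operator $A$ on $\PL$ has \emph{order $m$} if $AN^{-m}$ is bounded and $A$ is a finite sum of operators, each of which shifts the eigenvalues of $N$ by a constant. Its \emph{symbol} $s_m(A)$ is the class of $AN^{-m}$ in the Calkin algebra. If $A$ shifts by $k$, then $N^{-t}AN^t=A\,(N/(N+k))^t$, and the last factor tends to $1$ at infinity. Since $N^{-1}$ is compact, it follows that symbols respect products and adjoints, that $s_m$ vanishes on operators of order $m-1$, and that $s_1(A)$ is also the class of $N^{-1/2}AN^{-1/2}$.

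For a polynomial $f$, the operator $M_f$ has order $0$. By Lemma \ref{basic}, $P_X$ has order $1$. We have
$$[P_X,P_Y]=iP_{[X,Y]},\qquad[P_X,M_f]=-iM_{Xf}.$$
Hence the self-adjoint elements $s_1(P_X)$ are central in the $C^*$-algebra which they generate together with the image of $\T$. Let $\tilde\pi$ be an irreducible extension of $\pi$ to this algebra. The $s_1(P_X)$ act by real scalars, so there is $\xi\in\g$ with
$$\tilde\pi(s_1(P_X))=\langle\xi,X\rangle\qquad(X\in\g).$$

Since $s_1(P_R)=1$, we have $\xi\ne0$. For $X=\Ad(g)R$, the operator $P_X$ is bounded below, so $\langle\xi,X\rangle\ge0$. An invariant homogeneous polynomial of degree $m>0$ gives, by symmetrization, a central element of the enveloping algebra. This element acts boundedly by Lemma \ref{basic}, so its symbol of order $m$ is zero. Thus all these polynomials vanish at $\xi$, and $\xi$ is nilpotent. By Lemma \ref{nilpotent}, $\Ad(g)\xi=\pm\xi_c$ for some $g\in G$ and $c\ne0$.

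Let $X_i$ and $X^i$ be dual bases of $\g$. The Casimir operator $\Omega=\sum P_{X_i}P_{X^i}$ is bounded, so $[\Omega,M_f]$ has order $0$. Therefore
$$0=s_1([\Omega,M_f])=-2i\sum_is_0(M_{X_if})\,s_1(P_{X^i}).$$
Applying $\tilde\pi$ gives $\pi(M_{\xi f})=0$ for all polynomials $f$. The same holds for $h\in\RL$, because $\xi h=\sum(\xi z_i)\,\partial h/\partial z_i$ in linear coordinates $z_i$.

Since $(\xi_ch)\circ g=\pm\xi(h\circ g)$, Lemma \ref{zero} applies to $\pi\circ\alpha_g$. Thus $\pi$ kills $\alpha_g(J_c)$. By \eqref{perm} this ideal is $J_{c'}$ for some $c'\ne0$, and it contains $J_e$ for some minimal $e$.
\end{proof}

\section{Irreducible representations}
\begin{lemma}\label{compact} Let $r\ge1$, and let $H_\alpha$ be the inequivalent irreducible summands of $H$. Then
$$\T\cap\KK(H)=\bigcap_{e\in S_1}J_e\cong\bigoplus_\alpha\KK(H_\alpha).$$
An irreducible representation of $\T$ is either one of the $H_\alpha$ or kills some $J_e$, and not both.
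\end{lemma}
\begin{proof} Put $I=\T\cap\KK(H)$. A non-zero polynomial acts non-trivially on $H_\alpha$, so $H_\alpha$ kills no $J_e$. By Theorem \ref{infinity} it does not kill $I$. An algebra of compact operators is a direct sum of elementary algebras, all of whose irreducible representations occur in the given space. Hence $I\cong\bigoplus\KK(H_\alpha)$, and the $H_\alpha$ are precisely the irreducible representations of $\T$ which do not kill $I$. With Theorem \ref{infinity} this proves the last assertion. Thus every irreducible representation of $\T/J_e$ kills $I$, and every irreducible representation of $\T/I$ kills $\bigcap J_e$. This gives both inclusions.
\end{proof}

For a tripotent $c$, let $\Sigma_c$ be the finite set of classes of simple $\A(H_c)$-modules. The algebra $\A(H_c)\subset\End V$ is obtained from $(\rho,L)$ by iterating \eqref{rho1}--\eqref{Le}. For $\alpha\in\Sigma_c$, let $H_{c,\alpha}$ be the corresponding irreducible summand of $H_c$. Corollary \ref{sigma} gives an irreducible representation $\pi_{c,\alpha}$ of $\T(H)$ on $H_{c,\alpha}$, with
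$$(\pi_{c,\alpha}(M_f)F)(w)=f(c+w)\,F(w).$$

\begin{theorem}\label{main} Let $H$ be any homogeneous Hilbert module over an irreducible bounded symmetric domain. The representations $\pi_{c,\alpha}$, where $c$ runs over all tripotents including $0$ and $\alpha\in\Sigma_c$, are pairwise inequivalent. Every irreducible representation of $\T(H)$ is equivalent to one of them. The family $(\pi_{c,\alpha})_\alpha$ does not depend on the chosen decomposition of $c$, and its cardinality $m_j$ depends only on the rank $j$ of $c$. We have $1\le m_j\le\dim V$ and $m_r=1$.
\end{theorem}
\begin{proof} For an irreducible representation $\pi$, let $\operatorname{Ann}\pi$ be the ideal of polynomials $f$ with $\pi(M_f)=0$. By Lemma \ref{compact}, either $\pi$ is a summand of $H$, in which case $\operatorname{Ann}\pi=0$, or it factors through some $\T(H_e)$. By induction on $r$, $\operatorname{Ann}\pi$ is the ideal of $c+Z_0^c$ for some tripotent $c$. This tripotent is unique, being the point of least norm in $c+Z_0^c$.

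Now $\pi$ factors through $\sigma_c$, for any decomposition of $c$. As a representation of $\T(H_c)$ it kills no non-zero polynomial on $Z_0^c$. By Lemma \ref{compact} for $H_c$ (or trivially, if $c$ is maximal), it is a summand of $H_c$. Conversely, every summand of $H_c$ has this annihilator.

So the $\pi_{c,\alpha}$ are exactly the irreducible representations whose annihilator is the ideal of $c+Z_0^c$. This description does not involve the decomposition of $c$, and it is equivariant under $K$. The remaining assertions follow from Proposition \ref{commutant} and the surjectivity of $\sigma_c$.
\end{proof}

Applying the theorem to $H_{c,\alpha}$ itself describes the closure of the point $\pi_{c,\alpha}$ in the spectrum. It consists of the irreducible summands of the modules $(H_{c,\alpha})_{c'}$, where $c'\in Z_0^c$ is a tripotent, and such a summand lies over $c+c'$.

\begin{theorem}\label{series} Put $I_j=\bigcap_{c\in S_j}J_c$ for $0\le j\le r$, and $I_{r+1}=\T$. Then $0=I_0\subset I_1\subset\dots\subset I_{r+1}$, and
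$$I_{j+1}/I_j\cong C(S_j)\otimes\KK\otimes\C^{m_j}\quad(0\le j<r),\qquad I_{r+1}/I_r\cong C(S_r).$$
In particular, $\T$ is of type I, and is solvable of length $r$.
\end{theorem}
\begin{proof} The inclusions follow from $J_c\subset J_{c+c'}$. Fix $c\in S_j$, with stabilizer $K_c$. For $A\in\T$ put $\hat A(k)=\sigma_c(\alpha_k(A))$. This defines an embedding
\begin{equation}\label{embed}
\T/I_j\longrightarrow C(K,\T(H_c)).
\end{equation}
For $j=r$, its image is $C(K/K_c)=C(S_r)$ by the Stone-Weierstrass theorem.

Let $j<r$. The centralizer $K^c\subset K$ of the field $i\,c\Box c^*$ is connected, contains $K_c$ and preserves $Z_0^c$. It therefore acts on $\T(H_c)$ by automorphisms $\beta_m(M_h)=M_{h\circ m}$, which are implemented by the group of $D_c$. By connectedness, they preserve each summand of the ideal $\KK_c=\bigoplus_\alpha\KK(H_{c,\alpha})$.

For $m\in K_c$ we have $\hat A(km)=\beta_m\hat A(k)$. By Lemma \ref{compact} for $H_c$, we have $A\in I_{j+1}$ exactly when $\hat A$ takes values in $\KK_c$. Thus $I_{j+1}/I_j$ is a subalgebra of
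$$\mathcal B=\{F\in C(K,\KK_c):\ F(km)=\beta_mF(k)\ \text{for}\ m\in K_c\}.$$
The algebra $\mathcal B$ is liminal, and its irreducible representations restrict to the $\pi_{c',\alpha}$ with $c'\in S_j$.

None of these vanishes on $I_{j+1}$. Otherwise, apply \eqref{embed} with $j+1$ in place of $j$ and take an irreducible extension. This extension factors through evaluation at a point of $K$. So $\pi_{c',\alpha}$ would kill $J_{c''}$ for some $c''\in S_{j+1}$. This is impossible, since $\dim Z_0^{c''}<\dim Z_0^{c'}$.

The irreducible representations of $\mathcal B$ thus remain irreducible and pairwise inequivalent on $I_{j+1}/I_j$. A $C^*$-subalgebra of a liminal algebra with this property is the whole algebra \cite[11.1]{Dx}. Hence $I_{j+1}/I_j=\mathcal B$.

Finally, $\mathcal B$ is the sum of the section algebras of $m_j$ locally trivial bundles over $S_j=K/K_c$, with infinite-dimensional fibres $\KK(H_{c,\alpha})$. Since $\beta$ is defined on $K^c$, they are pulled back from the flag manifold $K/K^c$. This manifold has no integral cohomology in odd degrees. So the Dixmier-Douady classes vanish, and the bundles are trivial \cite[10.8]{Dx}.
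\end{proof}

\begin{corollary} A square matrix $A$ over $\T(H)$ is Fredholm if and only if $\sigma_e(A)$ is invertible for all $e\in S_1$. Its essential norm is $\max_e\|\sigma_e(A)\|$. The coordinate tuple on $H$ is essentially normal if and only if $r=1$.
\end{corollary}
\begin{proof} By Lemma \ref{compact}, $\T/I_1$ embeds unitally in the Calkin algebra. Now use \eqref{embed} for $j=1$, and note that $\T(H_e)$ is commutative only for $r=1$.
\end{proof}

\section{The little and big Hilbert spaces}
We now specialize to the spaces of \cite{MU1}. Let $p$ be the genus of $D$. Both the `little' fibres $\PL_\lambda Z$, for a partition $\lambda$, and the `big' fibres $\PL^nZ$ consist of polynomials $\varphi(\zeta)$. In both cases
$$\rho(A)\varphi=-\partial_{A\zeta}\varphi-\frac\nu p\tr(A)\,\varphi\qquad(A\in\kk^\C).$$
For the little spaces, $\rho(Q_\zeta v)=0$ and $L$ is scalar. For the big spaces,
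$$\rho(Q_\zeta v)\varphi=-\partial_{Q_\zeta v}\varphi+n(\zeta|v)\varphi,$$
and $L$ is the matrix $\KL_{0,0}^{\nu,\boldsymbol c}$ of \cite[Section 4]{MU1}. With these data, Theorems \ref{boundary} and \ref{main} answer the question of \cite{MU1} for all parameters for which the multipliers are bounded. In general the numbers $m_j$ are obtained from the recursion, and we do not claim a closed formula. In the following cases the computation can be completed.

\begin{example} For $V=\C$, the kernel is $\Delta^{-\nu}$, and the multipliers are bounded for $\nu>\frac a2(r-1)$ \cite{AZ}. Here $-2\rho(w\Box v^*)=\nu(w|v)$ and $n_k=0$. So for $c\in S_j$, the boundary module is the scalar module with parameter $\nu-ja/2$, and $m_j=1$. Thus the theorems of \cite{U1,U2} hold throughout the continuous Wallach set.
\end{example}

Let $D$ be the {\bf Lie ball} of dimension $d\ge3$, so that $r=2$, $a=d-2$ and $D_e$ is the unit disk. Only $m_1$ has to be found, since the little and big spaces are irreducible, by Proposition \ref{commutant} and \cite[Section 6]{MU1}. Choose a frame $e,e'$, and a basis with $2\{eb_k^*e'\}=b_k$. Write $\zeta=\zeta_1e+\sum y_kb_k+\zeta_2e'$ and $\det\zeta=\zeta_1\zeta_2-\frac12\sum y_k^2$. Then
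$$n_k=-y_k\frac\partial{\partial\zeta_1}-\zeta_2\frac\partial{\partial y_k},\qquad Y:=\rho_e(Q_\zeta e')=\rho(Q_\zeta e')-\frac12\sum_kn_k^2.$$

\begin{proposition} For the little Hilbert space with fibre $\PL_\lambda Z$ over the Lie ball, put $m=\lambda_1-\lambda_2$. If $d\ge4$, then $m_1=m+1$, and the irreducible boundary modules have fibre dimensions $1,\dots,m+1$. If $d=3$, then $m_1=\min(m+1,2)$.
\end{proposition}
\begin{proof} The fibre is $\det^{\lambda_2}$ times the harmonic polynomials of degree $m$. It is generated from $\varphi_0=\zeta_1^m\det^{\lambda_2}$ by the commuting operators $n_k$. Let $\mathcal H_l$ be the space of harmonic polynomials of degree $l$ in the $n_k$; for $a=1$ it vanishes when $l\ge2$. The branching rule for spherical harmonics gives
$$V=\bigoplus_{l+i\le m}Y^i\mathcal H_l\,\varphi_0,\qquad Y^i\mathcal H_l\,\varphi_0\cong\mathcal H_l.$$
The group $O(a)$, acting on $Z_1$, commutes with $\rho_e$ and preserves $L_e$. Hence $V$ is an orthogonal sum of $\A(H_e)$-modules $\mathcal H_l\otimes\C^{m-l+1}$, with the algebra acting on the second factor. There $\rho_e(e'\Box e'^*)$ has simple eigenvalues and $Y$ is a shift with non-zero weights. So these factors are simple, and their dimensions are distinct.
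\end{proof}
The boundary bundles of dimension greater than $1$ do not split, since $Y$ acts on them as a single Jordan block.

\begin{proposition} For the big Hilbert spaces of level $n=1$ over the Lie ball, $m_1=3$ for all weights. The irreducible boundary modules have fibre dimensions $1,2,2$.
\end{proposition}
\begin{proof} Take $1,\zeta_1,y_k,\zeta_2,\det$ as an orthonormal basis. After scaling, $L$ acts by $1,l_1,l_2$ in degrees $0,1,2$. Put $h=a/2$. The matrix $-2\rho_e(e'\Box e'^*)$ has the eigenvalues $\nu-h$, $\nu-h+1$, $\nu-h+2$ on
$$V_0=\operatorname{span}(1,\zeta_1),\qquad V'=\operatorname{span}(y_k),\qquad V_1=\operatorname{span}(\zeta_2,\det).$$
The operator $Y$ vanishes on $V'\oplus V_1$, and $Y1=\zeta_2$, $Y\zeta_1=\det-h\zeta_2$. So $V'$ gives a multiple of one scalar module, whose parameter $\nu-h+1$ must be positive. The singular value decomposition of $Y:V_0\to V_1$ splits $V_0\oplus V_1$ into two simple modules of dimension $2$. They are equivalent only if $L_e|_{V_1}$ is proportional to $Y(L_e|_{V_0})Y^*$.

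Now $C1=1+\zeta_1$ and $C\zeta_2=\zeta_2+\det$, and $C$ fixes the other basis vectors. Also $2\mu$ equals $\nu$ on $1$ and $\zeta_2$, equals $\nu+1$ on $V'$, and equals $\nu+2$ on $\zeta_1$ and $\det$. Put $\kappa=(1+l_1)/(\nu(\nu+1))$. Up to the factor $1/\Gamma(\nu)$, formula \eqref{Le} gives
$$L_e|_{V_0}=\begin{pmatrix}1&1/\nu\\1/\nu&\kappa\end{pmatrix},\qquad
L_e|_{V_1}=\begin{pmatrix}l_1(1-2h/\nu)+h\kappa&l_1/\nu\\l_1/\nu&*\end{pmatrix}.$$
The first row of $Y(L_e|_{V_0})Y^*$ is $(1-2h/\nu+h^2\kappa,\ 1/\nu-h\kappa)$. Proportionality of the first rows reduces to $(\nu l_1-1)(\nu+1-h)=0$. This forces $\kappa=\nu^{-2}$, contradicting the invertibility of $L_e$.
\end{proof}

\end{document}
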